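# Correlation mining without sparsity: a sharp criterion for the compound Poisson limit, and the limit when it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Rajaratnam and Hero proved that, for fixed sample size and dimension $p\to\infty$, hub counts in thresholded sample correlation and partial correlation graphs have a universal compound Poisson limit when the covariance is $(\tau,\kappa)$-sparse. We remove the sparsity assumption. If the small principal submatrices of the population correlation matrix are uniformly nonsingular, the universal limit holds if and only if its largest eigenvalue is $o(p)$. Without that spectral condition we identify the law as an explicit compound Poisson mixture, and we give a data-driven threshold that restores the universal limit. We also prove upper and lower bounds in total variation.

## 1. Setting and previous results

Fix integers $n\ge4$ and $\delta\ge1$, and put
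$$m=n-1,\qquad d=n-2,\qquad k=\delta+1.$$
Let the $n\times p$ data matrix be vector-elliptical in the sense of [WRH], with positive definite dispersion matrix $\Sigma=\Sigma_p$. The basic case is i.i.d. Gaussian rows. Let $C$ be the correlation matrix of $\Sigma$, and write $C_I$ for a principal submatrix. Let $R$ be the sample correlation matrix, and let $P$ be its Moore–Penrose inverse rescaled to have unit diagonal.

For $\Psi\in\{R,P\}$, the graph $G^\Psi(t)$ on $\{1,\dots,p\}$ joins $i\ne j$ when $|\Psi_{ij}|\ge\cos t$. Its *three counts* are
$$S^\Psi(t)=\sum_i\binom{\deg i}{\delta},\qquad \#\{i:\deg i\ge\delta\},\qquad \#\{i:\deg i=\delta\}.$$
The first is the *star count*. All three coincide when the maximum degree is at most $\delta$.

Let $\sigma$ be the uniform probability measure on lines through the origin of $\mathbb R^m$. We represent lines by unit vectors and use the angle $\angle$ as the metric. A ball of radius $t$ has measure $q(t)$, which is proportional to $\int_0^t\sin^{d-1}s\,ds$. Throughout, $r=r_p$ satisfies the threshold condition of [WRH]:
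$$p^{1+1/\delta}q(r)\to\gamma\in(0,\infty).$$
The *six counts* are those of $G^R(r)$ and $G^P(r)$.

Take $\delta$ independent uniform points in the unit ball of $\mathbb R^d$. Let $\pi_j$ be the probability that exactly $j-1$ of them are within distance $1$ of all the others. Put
$$\lambda_j=\frac{\gamma^\delta\pi_j}{j\,\delta!}\quad(1\le j\le k),\qquad |\boldsymbol\lambda|=\sum_j\lambda_j .$$
We write $\mathrm{CP}(\boldsymbol\lambda)$ for the law of $\sum_j jN_j$, where the $N_j$ are independent Poisson variables with means $\lambda_j$.

A matrix is *$(\tau,\kappa)$-sparse* if each row has at most $\kappa$ nonzero entries and deleting some $\tau$ variables leaves a diagonal matrix. Put
$$\mu_p=\max_{|I|=2k}\big(\lambda_{\max}(\Sigma_I)^{2k}/\det\Sigma_I\big)^{m/2},$$
except that $\mu_p=1$ for diagonal $\Sigma$.

**Theorem ([WRH, Theorem II.4]).** *If $\Sigma$ is $(\tau,\kappa)$-sparse and $\tau/p+\mu_p\kappa/p\to0$, then the six counts converge in law to $\mathrm{CP}(\boldsymbol\lambda)$.*

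For $R$ alone, the condition on $\tau$ is unnecessary [WRH, Lemma II.5]. Their Theorem III.11 bounds the total variation distance to a finite-$p$ compound Poisson law by a constant times
$$p^{-1/\delta}+\mu_p\kappa/p+\sqrt{(\log p)/p}+\tau/p,\tag{1}$$
where the last two terms occur only for $P$. They pose weakening the sparsity assumption as an open problem.

To my knowledge these are the strongest results for these counts at fixed $n$. They extend and correct [HR1, HR2], whose general bounds involve an abstract dependency coefficient that is evaluated under sparsity. Independent points are treated in [Pe, Ch. 3] and [CFJ]. The papers [FJ, JP, HJPQ] study the largest sample correlation for special dense matrices, with $n$ growing faster than $\log p$. A different partial correlation screening procedure is developed in [NRR].

## 2. New results

Define
$$\theta_p=\frac{\operatorname{tr}C^2}{p^2},\qquad \ell_p=\min_{|I|=2k}\lambda_{\min}(C_I),\qquad D_p=\min_{|I|=2k}\det C_I,$$
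$$\Delta_p=\binom p{2k}^{-1}\sum_{|I|=2k}(\det C_I)^{-d/2}.$$
Since $(\lambda_{\max}(C)/p)^2\le\theta_p\le\lambda_{\max}(C)/p$, the condition $\theta_p\to0$ is equivalent to $\lambda_{\max}(C)=o(p)$.

**Theorem 1.** *If $\Delta_p\to1$ and $\theta_p=o(\ell_p)$, then the six counts converge in law to $\mathrm{CP}(\boldsymbol\lambda)$. Both hypotheses hold if*
$$\theta_pD_p^{-d/2}\to0.\tag{2}$$

This contains Theorem II.4 and Lemma II.5 of [WRH]. Indeed, $\theta_p\le\kappa/p$. Also $\det C_I\ge\det\Sigma_I/\lambda_{\max}(\Sigma_I)^{2k}$, so $D_p^{-d/2}\le\mu_p$. The parameter $\tau$ disappears, and no entry of $\Sigma$ has to vanish.

To describe the law when $\theta_p\not\to0$, call $C=C^0+C'$ a *splitting* if:

- both summands are positive semidefinite, and $\operatorname{tr}(C'^2)=o(p^2)$;
- for some constant $v_*\in(0,1]$, the set $V=\{i:C'_{ii}\ge v_*\}$ satisfies $|V|/p\to1$.

Let $a_1,\dots,a_p\in\mathbb R^m$ be centred and jointly Gaussian, with $\mathbb E\,a_ia_j^\top=C^0_{ij}\mathrm{Id}$. Let $\phi(\cdot\,;b)$ be the $\sigma$-density of the line spanned by an $N(b,\mathrm{Id})$ vector. Put
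$$f_i=\phi\big(\cdot\,;a_i/\sqrt{C'_{ii}}\big),\qquad f=\frac1{|V|}\sum_{i\in V}f_i,\qquad \bar B=m\int uu^\top f(u)\,d\sigma(u).$$
For invertible $A$, let $f_A$ be the density of the line $Au$ when $u$ has density $f$. Define the random variables
$$\Lambda_p^R=\int f^k\,d\sigma,\qquad \Lambda_p^P=\int (f_{\bar B^{-1}})^k\,d\sigma .$$
Both are at least $1$, by Jensen's inequality.

**Theorem 2.** *Assume only that $\inf_p\ell_p>0$. Let $\Psi\in\{R,P\}$, and let $N$ be any of the three counts of $G^\Psi(r)$.*

**(a)** *A splitting exists. For every splitting,*
$$d_{TV}\big(\mathcal L(N),\ \mathbb E\,\mathrm{CP}(\Lambda_p^\Psi\boldsymbol\lambda)\big)\to0,$$
*where the second law is the mixture over $\Lambda_p^\Psi$.*

**(b)** *The following are equivalent: $N\Rightarrow\mathrm{CP}(\boldsymbol\lambda)$; $\ \mathbb P(N=0)\to e^{-|\boldsymbol\lambda|}$; $\ \theta_p\to0$.*

**(c)** *Choose any $r'\to0$ with $r'/r\to\infty$, and compute from the data*
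$$\hat\Lambda=\max\Big\{1,\ \frac{S^\Psi(r')}{p\binom{p-1}{\delta}q(r')^\delta}\Big\},\qquad \hat r=r\,\hat\Lambda^{-1/(d\delta)} .$$
*Then the three counts of $G^\Psi(\hat r)$ converge in law to $\mathrm{CP}(\boldsymbol\lambda)$, whatever the behaviour of $\theta_p$.*

The hypothesis holds whenever $\mu_p$ is bounded, and whenever $\lambda_{\min}(C)$ is bounded below.

For lines $y_1,\dots,y_k$, let $h_t(y_1,\dots,y_k)$ be the number of them that lie within angle $t$ of all the others. Put $\lambda_{j,p}=\binom pk\sigma^k(h_r=j)$. Then $\mathrm{CP}(\boldsymbol\lambda_p)$ is the finite-$p$ law of [WRH].

**Theorem 3.** *If $\inf_p\lambda_{\min}(C)>0$, there is $K$, independent of $p$, such that each of the six counts satisfies*
$$K^{-1}\theta_p-Kp^{-1/\delta}\ \le\ d_{TV}\big(\mathcal L(N),\mathrm{CP}(\boldsymbol\lambda_p)\big)\ \le\ K\big(\theta_p+p^{-1/\delta}\big).$$

The distance therefore has exact order $\theta_p$ when $\theta_p\gg p^{-1/\delta}$. For $\delta=1$ and $\Psi=P$, the upper bound improves (1) from $\sqrt{(\log p)/p}$ to $1/p$ even when $\Sigma=\mathrm{Id}$. Theorem 3 uses a global eigenvalue bound that (1) does not, and we do not claim that the term $p^{-1/\delta}$ is optimal.

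We condition on leading principal components, as in [FHG, AS]. Correcting a tail count by information from the bulk is in the spirit of [E]. The factor $\int f^k$ is classical for independent points [Pe]. The main difficulty here is that there is no exact independence, and submatrices of size greater than $2k$ may be almost singular. Lemma 7 and inequality (9) deal with this.

## 3. Preliminaries

The letters $K$ and $c$ denote positive constants independent of $p$, which may change from line to line.

By [WRH, Section III-A] and [HR2, Lemma 1], we may use the following representation. Let $x_1,\dots,x_p\in\mathbb R^m$ be centred and jointly Gaussian, with $\mathbb E\,x_ix_j^\top=C_{ij}\mathrm{Id}$. Put
$$u_i=\frac{x_i}{|x_i|},\qquad B=\frac mp\sum_iu_iu_i^\top .$$
Let $G_A(t)$ join $i\ne j$ when $\angle(Au_i,Au_j)\le t$. Then
$$G^R(t)=G_{\mathrm{Id}}(t),\qquad G^P(t)=G_{B^{-1}}(t).$$
For a $k$-set $\alpha$, put $h_\alpha^{A,t}=h_t((Au_i)_{i\in\alpha})$. The star count of $G_A(t)$ is $S_A(t)=\sum_\alpha h_\alpha^{A,t}$.

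The map $u\mapsto Au/|Au|$ has derivative of norm at most $\chi(A)=\|A\|\|A^{-1}\|$. As in [WRH], this gives
$$G_A(t/\varrho)\subset G_{A'}(t)\subset G_A(\varrho t)\qquad\text{if }\chi(A'A^{-1})\le\varrho.\tag{3}$$
Polar coordinates give, with $\xi_1$ standard normal,
$$f_A(y)=f(A^{-1}y)\,\mathcal J_A(y),\qquad \mathcal J_A(y)=|\det A|^{-1}|A^{-1}y|^{-m},\tag{4}$$
$$\phi(u;b)=e^{-(|b|^2-\langle b,u\rangle^2)/2}\ \frac{\mathbb E|\xi_1+\langle b,u\rangle|^d}{\mathbb E|\xi_1|^d}.\tag{5}$$
Thus $\phi$ is smooth and even in $b$. It and its first two derivatives in $(u,b)$ are bounded by a polynomial in $|b|$.

By symmetry, and by rescaling the ball about $y_1$ (see [WRH, Lemmas III.14–15]),
$$\int h_t\,d\sigma^k=kq(t)^\delta,\qquad \sigma^k(h_t=j)=\frac kj\,q(t)^\delta\,(\pi_j+o(1))\quad(t\to0).\tag{6}$$
In particular, $\boldsymbol\lambda_p\to\boldsymbol\lambda$.

**Lemma 4.** *If $|I|=l$, the density of the lines $(u_i)_{i\in I}$ with respect to $\sigma^l$ is at most $K_l(\det C_I)^{-d/2}$.*

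*Proof.* Let $H$ be the entrywise product of $C_I^{-1}$ and the Gram matrix $(\langle u_i,u_j\rangle)$. In polar coordinates, the density is a constant times
$$(\det C_I)^{-m/2}\int_{\mathbb R^l}\prod_i|s_i|^d\,e^{-s^\top Hs/2}\,ds .$$
Since $C_I^{-1}\succeq l^{-1}\mathrm{Id}$, the Schur product theorem gives $H\succeq l^{-1}\mathrm{Id}$. The integral is therefore at most $K_l(\det H)^{-1/2}$.

Oppenheim's inequality [HJ] states that $\det(Q\circ Q')\ge\det Q\prod_iQ'_{ii}$ for positive semidefinite $Q,Q'$. Hence $\det H\ge1/\det C_I$, which proves the lemma. ∎

**Lemma 5.** *Let $x,x'$ be jointly Gaussian standard vectors with cross-covariance $\rho\,\mathrm{Id}$. If $F$ is even and square integrable, then $0\le\operatorname{Cov}(F(x),F(x'))\le\rho^2\operatorname{Var}F(x)$. Moreover,*
$$c\,\theta_p\le\mathbb E\|B-\mathrm{Id}\|_F^2\le K\theta_p .$$

*Proof.* Let $F_l$ be the Hermite component of $F$ of degree $l$. The covariance equals $\sum_{l\ge1}\rho^l\|F_l\|_2^2$, and only even $l$ occur. It therefore lies between $\rho^2\|F_2\|_2^2$ and $\rho^2\operatorname{Var}F$.

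Apply this to the entries of $mxx^\top/|x|^2$, a matrix with mean $\mathrm{Id}$, and sum over pairs of indices. The $(1,2)$ entry has $F_2\ne0$, because it correlates positively with the product of the first two coordinates of $x$. ∎

For positive definite $Q$ and $\xi\sim N(0,\mathrm{Id})$, define
$$\Phi(Q)=m\int uu^\top\mathcal J_Q\,d\sigma=m\,\mathbb E\,\frac{Q\xi\xi^\top Q}{|Q\xi|^2}.$$
A change of variables gives $\int|f_A-1|=\int|f-\mathcal J_{A^{-1}}|$. Also $\int f_A^k\ge\int f_A^2$, by Jensen's inequality. So, for positive definite $A$,
$$\int f_A^k\,d\sigma-1\ \ge\ \int(f_A-1)^2d\sigma\ \ge\ m^{-2}\|\bar B-\Phi(A^{-1})\|_F^2.\tag{7}$$

The next lemma will show that pseudo-inversion cannot cancel the effect of strong dependence. It uses $m\ge3$.

**Lemma 6.** *On every compact set of positive definite matrices, $\|Q-\mathrm{Id}\|_F\le K\|Q-\Phi(Q)\|_F$.*

*Proof.* By orthogonal equivariance, take $Q=\operatorname{diag}(b_1,\dots,b_m)$. The identity $1/x=\frac12\int_0^\infty e^{-sx/2}ds$ gives
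$$\frac{\Phi(Q)_{ii}}{b_i}=\frac m2\int_0^\infty\frac{b_i}{1+sb_i^2}\prod_l(1+sb_l^2)^{-1/2}ds .$$
Hence
$$\frac{\Phi(Q)_{11}}{b_1}-\frac{\Phi(Q)_{22}}{b_2}=\frac m2(b_1-b_2)\int_0^\infty F(s)H(s)\,ds,$$
where
$$F(s)=\frac{1-sb_1b_2}{[(1+sb_1^2)(1+sb_2^2)]^{3/2}},\qquad H(s)=\prod_{l\ge3}(1+sb_l^2)^{-1/2}.$$
Put $s_0=1/(b_1b_2)$. The substitution $s\mapsto s_0^2/s$ shows that $\int F=-\int F$, so $\int F=0$. The function $F$ changes sign from positive to negative at $s_0$, and $H$ is strictly decreasing. Thus
$$\int FH=\int F\cdot(H-H(s_0))>0 .$$
By continuity, this integral is bounded below on compact sets. It follows that $|b_1-b_2|\le K\|Q-\Phi(Q)\|_F$, and the same holds for every pair of eigenvalues. Finally, $\operatorname{tr}\Phi(Q)=m$ gives $|\sum_i b_i-m|\le K\|Q-\Phi(Q)\|_F$. ∎

## 4. A Poisson lemma that needs only compatible tuples

For each $p$, let $\mathcal A$ be a finite set with a symmetric irreflexive relation called *compatibility*. Let $h_\alpha\in\{0,\dots,k\}$, $\alpha\in\mathcal A$, be random variables. Call $\alpha$ *active* if $h_\alpha>0$.

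Let $\mathcal T_s$ be the set of ordered, pairwise compatible $s$-tuples. Let $\mathcal Z_s$ be the set of tuples $(\alpha_1,\dots,\alpha_s,\beta,\beta')$ such that:

- $\beta$ and $\beta'$ are distinct and incompatible;
- deleting either $\beta$ or $\beta'$ leaves an element of $\mathcal T_{s+1}$.

Let $Y_s$ and $Z_s$ count the tuples in $\mathcal T_s$ and $\mathcal Z_s$ whose entries are all active. Thus $Y_0=1$.

**Lemma 7.** *Suppose that $\mathbb EZ_0\to0$ and that $\mathbb EZ_s=O(1)$ for each $s$. Suppose also that, for each $s\ge1$ and each $w:\{0,\dots,k\}\to[0,1]$ with $w(0)=0$,*
$$\mathbb E\sum_{\mathcal T_s}\prod_{l=1}^sw(h_{\alpha_l})\to\Big(\sum_jw(j)\zeta_j\Big)^s.\tag{8}$$
*Then $\sum_\alpha h_\alpha\Rightarrow\mathrm{CP}(\boldsymbol\zeta)$.*

*Proof.* We count extensions, as in the Moon–Moser clique inequality [MM]. For an active tuple $T\in\mathcal T_s$, let $e(T)$ be the number of active elements compatible with all its entries. Then
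$$\sum_Te(T)=Y_{s+1},\qquad \sum_Te(T)^2=Y_{s+1}+Y_{s+2}+Z_s .$$
Let $\Omega=\{Z_0=0\}$, so that $\mathbb P(\Omega^c)\to0$. By Cauchy–Schwarz,
$$\big(\mathbb E[Y_{s+1};\Omega^c]\big)^2\le\mathbb E[Y_s;\Omega^c]\ \mathbb E[Y_{s+1}+Y_{s+2}+Z_s].$$
The last factor is bounded. By induction, $\mathbb E[Y_s;\Omega^c]\to0$ for every $s$. So (8) remains true when the expectation is restricted to $\Omega$.

On $\Omega$, all distinct active elements are compatible. The sum in (8) is then $s!$ times the $s$th elementary symmetric polynomial of the numbers $w(h_\alpha)$. Bonferroni's inequalities give
$$\mathbb E\prod_\alpha(1-w(h_\alpha))\to\exp\Big(-\sum_jw(j)\zeta_j\Big).$$
Taking $w(j)=1-z^j$ with $0<z<1$ proves convergence of the probability generating functions. ∎

## 5. The conditional limit theorem

**Proposition 8.** *Suppose that the variables $(\det C_I)^{-d/2}$, with $I$ a uniformly random $2k$-set, are uniformly integrable as $p$ varies. Take a splitting with $\operatorname{tr}(C'^2)=o(p^2\ell_p)$. Write $x_i=a_i+z_i$, where $z$ is independent of $a$ and has covariance $C'\otimes\mathrm{Id}$. Then $B-\bar B\to0$ in probability, and the limits in Theorem 2(a) and 2(c) hold.*

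*Proof.*

**Step 1: compatibility.** Choose $\varepsilon_p$ such that
$$\operatorname{tr}(C'^2)=o(p^2\varepsilon_p^2),\qquad \varepsilon_p^2=o(\ell_p).$$
Call $i,j$ *linked* if $i=j$ or $|C'_{ij}|>\varepsilon_p$. There are $o(p^2)$ linked pairs.

A set is *free* if it lies in $V$ and no two distinct elements are linked. Two sets are *compatible* if no element of one is linked to an element of the other. Let $\mathcal A$ be the family of free $k$-sets.

Fix $l$. We claim that, for large $p$,
$$\det C_{I\cup J}\ge(v_*/2)^l\det C_I\tag{9}$$
whenever $|I|\le2k$ and $J$ is a free $l$-set compatible with $I$.

To prove this, write $\|y\|_Q^2=y^\top Qy$. Let $y$ be supported on $I$, and let $y'$ be a unit vector supported on $J$. If $|y|\ge2\sqrt{l/\ell_p}$, then
$$\|y+y'\|_C\ge\sqrt{\ell_p}\,|y|-\sqrt l\ge1.$$
Otherwise,
$$\|y+y'\|_C^2\ge\|y+y'\|_{C'}^2\ge v_*-l\varepsilon_p-2\varepsilon_p\sqrt{2kl}\,|y|\ge v_*/2 .$$
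Minimising over $y$ shows that the Schur complement of $C_I$ in $C_{I\cup J}$ is at least $(v_*/2)\mathrm{Id}$. This proves (9).

**Step 2: negligible configurations.** Let $t$ be either $r$ or $r'$, and put $\nu=p^kq(t)^\delta$. Then $\nu\to\gamma^\delta$ for $t=r$, and $\nu\to\infty$ for $t=r'$.

Fix an integer $M$. Call $I$ *$M$-clustered* if $\angle(u_i,u_j)\le Mt$ for all $i,j\in I$. If $I$ has bounded size and is a disjoint union of $b$ nonempty sets, Lemma 4 gives
$$\mathbb P(\text{all $b$ sets are $M$-clustered})\le K(\det C_I)^{-d/2}q(t)^{|I|-b}.\tag{10}$$
Enlarging $I$ can only decrease $\det C_I$, so uniform integrability also holds for $j$-sets with $j\le2k$. Thus the sum of $(\det C_I)^{-d/2}$ over all $j$-sets is $O(p^j)$. Over any family of $o(p^j)$ such sets, it is $o(p^j)$.

We obtain the following bounds, where every set in a configuration is required to be $M$-clustered.

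| | Configuration | Expected number |
|---|---|---|
| (i) | a $k$-set that is not free | $o(\nu)$ |
| (ii) | two distinct incompatible $k$-sets | $o(\nu^2)$ |
| (iii) | a $(k+1)$-set, for $t=r$ | $O(p^{-1/\delta})$ |
| (iv) | an element of $\mathcal Z_s$, for $t=r$ | $o(1)$ |

Item (i), and the disjoint pairs in (ii), follow from (10) because only $o(p^k)$ and $o(p^{2k})$ configurations are involved.

An overlapping pair has a $2M$-clustered union of size $j$, where $k<j<2k$. Such unions contribute at most a constant times
$$p^jq(t)^{j-1}=\nu^{(j-1)/\delta}p^{-(j-k)/\delta}=o(\nu^2).$$
The same count with $j=k+1$ and $t=r$ gives (iii).

For (iv), apply (9) with $I=\beta\cup\beta'$ and $J=\alpha_1\cup\dots\cup\alpha_s$. Then (10) gives at most $K\nu^s$ times the bound just obtained for (ii).

**Step 3: freezing $a$.** By Markov's inequality, the conditional expectations of the four counts given $a$ are $o(\nu)$, $o(\nu^2)$, $o(1)$ and $o(1)$ in probability. Also, $p^{-1}\sum_i|a_i|^j$ has bounded expectation for each $j$.

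Call a deterministic sequence of values of $a$, along any subsequence of $p$, *regular* if:

- these conditional estimates hold for all $M$ and $s$;
- each empirical moment $p^{-1}\sum_i|a_i|^j$ stays bounded.

If measurable functions $F_p(a)\ge0$ tend to zero along every regular sequence, then $F_p\to0$ in probability. To see this, suppose that $\mathbb P(F_p>\eta)>\eta$ along a subsequence. List the countably many normalised conditional expectations as $\xi_{p,j}$. Then
$$\xi_p=\sum_j2^{-j}\min(1,\xi_{p,j})\to0\quad\text{in probability}.$$
Choose $K_j$ so that the $j$th empirical moment exceeds $K_j$ with probability at most $\eta2^{-j-1}$, for every $p$. We can then select values of $a$ with $F_p>\eta$, with $\xi_p\to0$, and with every empirical moment at most its $K_j$. They form a regular sequence, which is a contradiction.

We apply this observation to conditional total variation distances and to $\mathbb E[\|B-\bar B\|_F^2\mid a]$. It therefore suffices to fix a regular sequence. **For the rest of this proof, all probabilities are conditional on it.**

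By (5), $f$ is bounded and Lipschitz, uniformly in $p$. A uniformly bounded density cannot concentrate near a hyperplane, so $\bar B$ stays in a compact set of positive definite matrices.

Put $A=\mathrm{Id}$ if $\Psi=R$, and $A=\bar B^{-1}$ if $\Psi=P$. By (4), $f_A$ is also uniformly bounded and Lipschitz. Passing to subsequences, we may assume that $\Lambda_p^\Psi\to\Lambda\in[1,\infty)$.

**Step 4: moments of compatible tuples.** Let $J$ be a free set of fixed size, and let $D$ be the diagonal part of $C'_J$. Then
$$(1-\eta)D\preceq C'_J\preceq(1+\eta)D,\qquad \eta=|J|\varepsilon_p/v_*\to0.$$
The Gaussian density of $(x_i)_{i\in J}$ is therefore at most $1+O(\eta)$ times the product of the $N(a_i,(1+\eta)C'_{ii}\mathrm{Id})$ densities. It is at least $1-O(\eta)$ times the corresponding product with $1-\eta$.

Pass to lines and use the derivative bound following (5). With $\omega_i=K(1+|a_i|)^K$ and $K$ large, we have $f_i\le\omega_i$ and, uniformly in $J$,
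$$\Big|\text{density of }(u_i)_{i\in J}-\prod_{i\in J}f_i(u_i)\Big|\le o(1)\prod_{i\in J}\omega_i.\tag{11}$$

Fix $\varrho>0$, put $h_\alpha=h_\alpha^{A,\varrho t}$, and let $w\ge0$ satisfy $w(0)=0$. Every active set is $M$-clustered for some fixed $M$. Hence $\prod_{l=1}^sw(h_{\alpha_l})$ is supported on a set of $\sigma^{ks}$-measure $O(q(t)^{\delta s})$.

In the expression $\nu^{-s}\mathbb E\sum_{\mathcal T_s}\prod_lw(h_{\alpha_l})$, we make two replacements.

1. Replace each joint density by $\prod_if_i$. By (11), the error is $o(1)(p^{-1}\sum_i\omega_i)^{ks}=o(1)$.
2. Write the sum as $(k!)^{-s}$ times a sum over ordered index sequences, and extend it to all of $V^{ks}$. This adds $o(p^{ks})$ sequences. By Cauchy–Schwarz, the error is $o(1)(p^{-1}\sum_i\omega_i^2)^{ks/2}=o(1)$.

After the substitution $y_i=Au_i$, the expression becomes
$$\Big(\frac1{k!\,q(t)^\delta}\int w(h_{\varrho t}(y))\prod_{i=1}^kf_A(y_i)\,d\sigma^k\Big)^s+o(1).$$
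On the support of the integrand, $\prod_if_A(y_i)=f_A(y_1)^k+O(t)$. By rotation invariance, the integral of $w(h_{\varrho t})$ over $y_2,\dots,y_k$ does not depend on $y_1$. So (6) gives
$$\nu^{-s}\,\mathbb E\sum_{\mathcal T_s}\prod_lw(h_{\alpha_l})\to\Big(\varrho^{d\delta}\Lambda\sum_j\frac{w(j)\pi_j}{j\,\delta!}\Big)^s.\tag{12}$$

For $t=r$, apply Lemma 7, using (12) and (iv). Add back the non-free sets using (i). This gives
$$S_A(\varrho r)\Rightarrow\mathrm{CP}(\varrho^{d\delta}\Lambda\boldsymbol\lambda),\qquad \mathbb ES_A(\varrho r)\to\varrho^{d\delta}\Lambda\gamma^\delta/\delta!.\tag{13}$$
For $t=r'$, take $w(j)=j$ and $s=1,2$ in (12). By (ii), and since the diagonal terms contribute $O(\nu)$, the variance of $\sum_{\alpha\in\mathcal A}h_\alpha$ is $o(\nu^2)$. Together with (i), this gives
$$S_A(\varrho r')/\nu\to\varrho^{d\delta}\Lambda/\delta!\quad\text{in probability}.\tag{14}$$

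**Step 5: the random matrix and the random threshold.** Each $u_i$ with $i\in V$ has density $f_i$, and all but $o(p^2)$ pairs of indices are free. So (11) with $|J|=2$ gives $\mathbb E\|B-\bar B\|_F^2\to0$.

Let $\hat t$ be any random angle with $\hat t/t\to\varrho$ in probability, and fix $0<\varrho_-<\varrho<\varrho_+$. By (3), with probability tending to one,
$$G_A(\varrho_-t)\subset G^\Psi(\hat t)\subset G_A(\varrho_+t).$$
Star counts are monotone in the graph. Taking $\hat t=t=r'$ and using (14), we get $\hat\Lambda\to\Lambda$ in probability.

Now take $t=r$. The counts are integers, so (13) gives
$$\limsup_p\mathbb P\big(S^\Psi(\hat t)\ne S_A(\varrho r)\big)\le(\varrho_+^{d\delta}-\varrho_-^{d\delta})\Lambda\gamma^\delta/\delta!.$$
The right side can be made arbitrarily small. By (iii), the maximum degree of $G^\Psi(\hat t)$ is at most $\delta$ with probability tending to one. Hence all three counts of $G^\Psi(\hat t)$ converge to $\mathrm{CP}(\varrho^{d\delta}\Lambda\boldsymbol\lambda)$. On the integers, this is convergence in total variation.

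The choice $\hat t=r$, $\varrho=1$ gives the limit in Theorem 2(a). The choice $\hat t=\hat r$, $\varrho=\Lambda^{-1/(d\delta)}$ gives the limit in Theorem 2(c). ∎

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** The variables $(\det C_I)^{-d/2}$ are at least $1$, and their mean tends to $1$. They are therefore uniformly integrable. Apply Proposition 8 with $C^0=0$. Then $f=1$, $\bar B=\mathrm{Id}$ and $\Lambda_p^\Psi=1$, which gives the stated limit.

Now assume (2). Every non-identity term in the Leibniz expansion of $\det C_I$ has at least two off-diagonal factors. So
$$1-\det C_I\le K\sum_{i\ne j\in I}C_{ij}^2.$$
Since $d\ge2$, we have $x^{-d/2}-1\le\frac d2x^{-d/2}(1-x)$ on $(0,1]$. Averaging over $I$ gives $\Delta_p-1\le K\theta_pD_p^{-d/2}\to0$. Finally, $\ell_p\ge cD_p\ge cD_p^{d/2}$, so $\theta_p=o(\ell_p)$. ∎

**Proof of Theorem 2.** Put $\ell=\inf_p\ell_p$. We first construct a splitting. Choose integers $L\to\infty$ with $L=o(\log p)$. Let $C^0$ be the part of the spectral decomposition of $C$ that belongs to the $L$ largest eigenvalues. Then $\|C'\|\le p/L$, so $\operatorname{tr}(C'^2)\le p^2/L$.

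Write $C^0_{ij}=\langle b_i,b_j\rangle$, with each $b_i$ in the unit ball of $\mathbb R^L$, and take $v_*=\ell/4$. Let $e_i$ denote the coordinate vectors. For distinct $i,j\notin V$,
$$2\ell\le\|e_i-e_j\|_C^2=|b_i-b_j|^2+\|e_i-e_j\|_{C'}^2\le|b_i-b_j|^2+\ell .$$
These $b_i$ are thus $\sqrt\ell$-separated. Comparing volumes gives $p-|V|\le(1+2/\sqrt\ell)^L=o(p)$. So a splitting exists.

Since $D_p\ge\ell^{2k}$, Proposition 8 applies to every splitting. This proves (a) and (c).

For (b), if $\theta_p\to0$, then (2) holds and $N\Rightarrow\mathrm{CP}(\boldsymbol\lambda)$. That in turn implies $\mathbb P(N=0)\to e^{-|\boldsymbol\lambda|}$.

Conversely, assume this last limit. By (a), $\mathbb E\exp(-|\boldsymbol\lambda|\Lambda_p^\Psi)\to e^{-|\boldsymbol\lambda|}$. Since $\Lambda_p^\Psi\ge1$, it follows that $\Lambda_p^\Psi\to1$ in probability. We deduce that $\bar B\to\mathrm{Id}$ in probability.

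- If $\Psi=R$, this is immediate from (7).
- If $\Psi=P$, then (7) gives $\bar B-\Phi(\bar B)\to0$ in probability. Since $\mathbb E\|f\|_\infty$ is bounded, $\bar B$ is tight in the open cone of positive definite matrices. Lemma 6 now applies.

By Proposition 8, $B\to\mathrm{Id}$ in probability. Since $B$ is bounded, Lemma 5 gives $\theta_p\to0$. ∎

## 7. Proof of Theorem 3

Write $\theta=\theta_p$ and $q=q(r)$. We may assume that $p$ is large. Fix $v_*\le1/2$ with $C\succeq v_*\mathrm{Id}$, and use the splitting $C'=v_*\mathrm{Id}$.

Given $a$, the lines $u_i$ are now independent, with densities $f_i\le\omega_i$. Hence
$$\bar B=\mathbb E[B\mid a],\qquad \mathbb E\|B-\bar B\|_F^2\le K/p.$$
Write $\omega_\alpha=\prod_{i\in\alpha}\omega_i$. Every product of boundedly many $\omega_i$ has bounded expectation.

**Step 1: fluctuations of $f$.** Let $F$ be smooth and even, with $F$ and $\nabla F$ of polynomial growth. Put
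$$H=p^{-1}\sum_i\big(F(a_i)-\mathbb EF(a_i)\big).$$
Lemma 5 gives $\mathbb EH^2\le K\theta$.

Regard $H$ as a function of independent standard Gaussians. Since $\|C^0\|\le p\sqrt\theta$, its squared gradient is at most $\sqrt\theta\,p^{-1}\sum_i|\nabla F(a_i)|^2$. The Gaussian Poincaré inequality $\mathbb E|H-\mathbb EH|^l\le K_l\,\mathbb E|\nabla H|^l$ [Pi] gives $\mathbb E|H|^l\le K_l\theta^{l/4}$.

Each $u_i$ is unconditionally uniform, so $\mathbb Ef\equiv1$. Thus $f(u)-1$ and the directional derivatives of $f$ at $u$ have the form $H$, with bounds uniform in $u$. Interpolating between $l=2$ and $l=4$, we get
$$\mathbb E\int\big(|f-1|^l+|\nabla f|^l\big)d\sigma\le K_l\,\theta^{\max(1,\,l/4)}\qquad(l\ge2).\tag{15}$$

Let $\tilde B$ be the nearest point to $B$ in the Frobenius ball of radius $1/2$ about $\mathrm{Id}$. Since $\|\bar B-\mathrm{Id}\|_F\le m\int|f-1|$, the case $l=8$ of (15) gives
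$$\mathbb P(\tilde B\ne B)\le K(\theta^2+1/p).$$
In this section put $A=\mathrm{Id}$ if $\Psi=R$, and $A=\tilde B^{-1}$ if $\Psi=P$. Let $W=S_A(r)$. By item (iii) in Section 5,
$$\mathbb P(N\ne W)\le K(\theta^2+p^{-1/\delta}).\tag{16}$$

Put $\psi=f_A-1$ and $\Lambda^*=\int f_A^k\,d\sigma\ge1$. By (4),
$$\psi=\big((f-1)\circ A^{-1}\big)\mathcal J_A+(\mathcal J_A-1),\qquad \|\mathcal J_A-1\|_{C^1}\le K\|B-\mathrm{Id}\|_F.$$
Using (15), Lemma 5 and $\int\psi\,d\sigma=0$, we obtain
$$\mathbb E\int\big(|\psi|^l+|\nabla\psi|^l\big)d\sigma\le K_l\theta\quad(l\ge2),\qquad \mathbb E(\Lambda^*-1)\le K\theta.\tag{17}$$

**Step 2: a Stein identity.** We show that, uniformly over $g:\mathbb Z_+\to[-1,1]$,
$$\mathbb E\Big[Wg(W)-\sum_jj\lambda_{j,p}g(W+j)\Big]=\mathbb E\Big[(\Lambda^*-1)\sum_jj\lambda_{j,p}g(W+j)\Big]+O(p^{-1/\delta}+r\theta).\tag{18}$$

For $|I|\le2k$, define $A^I$ in the same way as $A$, but with the terms $i\in I$ omitted from $B$. These matrices lie in a fixed compact set of positive definite matrices. They satisfy $\chi(A^I(A^J)^{-1})\le\varrho_p$, where $\varrho_p=1+K/p$. Given $a$, the matrix $A^I$ is independent of $(u_i)_{i\in I}$.

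For a deterministic $A'$ in this compact set, define
$$E_\beta(A')=\big\{h_\beta^{A',r/\varrho_p}\ne h_\beta^{A',r\varrho_p}\big\}.$$
The function $h_t$ is monotone in $t$, and $q(\varrho t)\le\varrho^dq(t)$ for $\varrho\ge1$. So the first identity in (6) gives
$$\mathbb P(E_\beta(A')\mid a)\le K\omega_\beta q^\delta/p.\tag{19}$$
Outside $E_\beta(A')$, (3) shows that $h_\beta^{A'',r}$ takes the same value for all $A''$ with $\chi(A''A'^{-1})\le\varrho_p$.

Put
$$\tilde h_\alpha=h_\alpha^{A^\alpha,r},\qquad W^\alpha=\sum_{\beta\cap\alpha=\emptyset}h_\beta^{A^\alpha,r}.$$
Fix $M$ so large that every set that is active for one of these matrices is $M$-clustered. Then $h_\alpha^{A,r}g(W)=\tilde h_\alpha g(W^\alpha+\tilde h_\alpha)$ unless one of the following occurs:

1. $E_\alpha(A^\alpha)$ holds.
2. $\alpha$ lies in a $2M$-clustered $(k+1)$-set.
3. $\alpha$ is $M$-clustered, and $E_\beta(A^{\alpha\cup\beta})$ holds for some $\beta$ disjoint from $\alpha$.

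Summed over $\alpha$, their probabilities are $O(1/p)$, $O(p^{-1/\delta})$ and $O(p^{2k}q^{2\delta}/p)=O(1/p)$. Here we use (19) and conditional independence.

For deterministic $A'$, put $p_{\alpha j}(A')=\mathbb P(h_\alpha^{A',r}=j\mid a)$. This is at most $K\omega_\alpha q^\delta$. Conditional independence gives
$$\mathbb E[\tilde h_\alpha g(W^\alpha+\tilde h_\alpha)]=\sum_jj\,\mathbb E[p_{\alpha j}(A^\alpha)g(W^\alpha+j)].$$
By (19), $|p_{\alpha j}(A^\alpha)-p_{\alpha j}(A)|\le K\omega_\alpha q^\delta/p$.

If $W\ne W^\alpha$, then either an $M$-clustered $k$-set meets $\alpha$, or $E_\beta(A^{\alpha\cup\beta})$ holds for some $\beta$ disjoint from $\alpha$. Hence $\mathbb E[\omega_\alpha;\,W\ne W^\alpha]=O(1/p)$. Combining these estimates,
$$\mathbb E[Wg(W)]=\sum_jj\,\mathbb E\Big[g(W+j)\sum_\alpha p_{\alpha j}(A)\Big]+O(p^{-1/\delta}).\tag{20}$$

Index sequences with a repetition form a fraction $O(1/p)$ of all sequences. So, up to an $L^1$ error $O(1/p)$,
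$$\sum_\alpha p_{\alpha j}(A)=\binom pk\int_{\{h_r=j\}}\prod_{i=1}^k(1+\psi(y_i))\,d\sigma^k .$$
Replacing every $\psi(y_i)$ by $\psi(y_1)$ turns the right side into $\lambda_{j,p}\Lambda^*$. We bound the error by expanding both products in $\psi$.

The restriction of $\sigma^k$ to $\{h_r=j\}$ is rotation invariant and has mass $O(q^\delta)$. Under it, each $y_i$ is uniformly distributed. So is the point at any fixed fraction of the geodesic from $y_1$ to $y_i$, which has length at most $2r$. Therefore the constant terms agree, the linear terms vanish, and
$$\int_{\{h_r=j\}}|\psi(y_i)-\psi(y_1)|^l\,d\sigma^k\le Kq^\delta r^l\|\nabla\psi\|_l^l .$$
By telescoping and Hölder's inequality, each term of degree $l\ge2$ changes by at most $K\binom pkq^\delta r\|\nabla\psi\|_l\|\psi\|_l^{l-1}$. By (17), this has expectation $O(r\theta)$. Substituting in (20) proves (18).

**Step 3: the upper bound.** By [BCL], for each $U\subset\mathbb Z_+$ the equation
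$$xg(x)-\sum_jj\lambda_{j,p}g(x+j)=\mathbf 1_U(x)-\mathrm{CP}(\boldsymbol\lambda_p)(U)$$
has a solution with $\|g\|_\infty\le e^{|\boldsymbol\lambda_p|}\le K$. Now (16), (17) and (18) give the upper bound.

**Step 4: the lower bound.** Put $\Gamma=\|\bar B-\mathrm{Id}\|_F^2$. Lemma 5 gives $c\theta-K/p\le\mathbb E\Gamma\le K\theta$. By (7), together with Lemma 6 applied to $\tilde B$ when $\Psi=P$,
$$\Lambda^*-1\ge c\,\Gamma-K\|\bar B-\tilde B\|_F^2 .$$
By Step 1, the last term has expectation $O(\theta^2+1/p)$.

Active sets are $M$-clustered, and $\prod_if(y_i)\le k^{-1}\sum_if(y_i)^k$. Hence $\mathbb E[W\mid a]\le K\int f^k\,d\sigma$. Since $\Gamma$ is a bounded function of $a$, (15) gives $\mathbb E[\Gamma W]\le K\theta$. By Markov's inequality, there is a fixed integer $T$ such that
$$\mathbb E[\Gamma;\,W\le T]\ge c\theta-K/p.$$

Take $g=\mathbf 1_{[0,T+k]}$ in (18). The function of $W$ on the left is bounded and has mean zero under $\mathrm{CP}(\boldsymbol\lambda_p)$. So the left side is at most $K\,d_{TV}(\mathcal L(W),\mathrm{CP}(\boldsymbol\lambda_p))$. The expectation on the right is at least $c\,\mathbb E[\Lambda^*-1;\,W\le T]$. With (16), we conclude that
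$$d_{TV}\big(\mathcal L(N),\mathrm{CP}(\boldsymbol\lambda_p)\big)\ge c\theta-K(p^{-1/\delta}+r\theta+\theta^2).$$
Since $r\to0$, this proves the lower bound when $\theta$ is below a small constant $\theta_0$.

Along indices with $\theta_p\ge\theta_0$, the distance is eventually bounded away from zero. Otherwise it would tend to zero along a subsequence. Taking $C=\mathrm{Id}$ for all other $p$ would then contradict Theorem 2(b). ∎

## 8. Examples

**Dense and banded matrices.** The autoregressive matrix $C_{ij}=\rho^{|i-j|}$, with fixed $0<|\rho|<1$, has no zero entries. It is outside the scope of [WRH] for both graphs. A tridiagonal matrix with nonzero entries next to the diagonal requires $\tau\ge(p-1)/2$, so its partial correlation graph is also outside their scope. When the least eigenvalue is bounded below, Theorem 3 gives error $O(p^{-1/\delta})$ for all six counts in both examples.

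**The exponent in $\Delta_p$ cannot be lowered.** Take $\delta=1$, $n\ge5$ and $p$ even. Let $C$ consist of $2\times2$ diagonal blocks with correlation $\rho_p>0$, where $(1-\rho_p^2)^{-d/2}=p$. Then $\theta_p=o(\ell_p)$ and $\Delta_p=O(1)$. With any smaller positive exponent in place of $d/2$, the average defining $\Delta_p$ tends to $1$.

Nevertheless, the limit fails for $R$. Pairs from different blocks already contribute $\gamma+o(1)$ to $\mathbb ES^R(r)$, and $\gamma$ is the mean of $\mathrm{CP}(\boldsymbol\lambda)$. Within a block, condition on $x_1$ with $1\le|x_1|\le2$. Then $u_2$ has density $\phi(\cdot\,;b)$, where $b$ is parallel to $x_1$, $|b|\asymp p^{1/d}$ and $|b|r\to0$. By (5), this density is at least $cp$ within angle $r$ of $u_1$.

The blocks therefore add at least $cp^2q(r)$ to the mean, which is bounded away from zero. By (10), the second moment of $S^R(r)$ is bounded. Convergence to $\mathrm{CP}(\boldsymbol\lambda)$ would thus force convergence of the means, so it is impossible.

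**The two graphs can have different limits.** Let all off-diagonal entries of $C$ equal a fixed $\rho\in(0,1)$, and take $C'=(1-\rho)\mathrm{Id}$. Then $f=\phi(\cdot\,;b)$ with $b=\sqrt{\rho/(1-\rho)}\,\xi$ and $\xi\sim N(0,\mathrm{Id})$. The laws of $\Lambda^R$ and $\Lambda^P$ do not depend on $p$.

Put $H=\frac12(mbb^\top-|b|^2\mathrm{Id})$. Expanding (4) and (5) gives, up to errors $O(|b|^4)$,
$$f=1+u^\top Hu,\qquad \bar B=\mathrm{Id}+\frac{2H}{m+2},\qquad f_{\bar B^{-1}}=1-\frac{m-2}{m+2}\,u^\top Hu .$$
Hence there is a constant $c_0>0$ such that, almost surely as $\rho\to0$,
$$\frac{\Lambda^R-1}{\rho^2}\to c_0|\xi|^4,\qquad \frac{\Lambda^P-1}{\rho^2}\to\Big(\frac{n-3}{n+1}\Big)^2c_0|\xi|^4 .$$
So the two mixing laws differ for every sufficiently small fixed $\rho>0$. The generating function of the mixture determines the Laplace transform of its mixing law on an interval. The counts of $G^R(r)$ and $G^P(r)$ therefore have different limits.

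## References

- **[AS]** D. Azriel and A. Schwartzman, The empirical distribution of a large number of correlated normal variables, *J. Amer. Statist. Assoc.* 110 (2015).
- **[BCL]** A. D. Barbour, L. H. Y. Chen and W.-L. Loh, Compound Poisson approximation for nonnegative random variables via Stein's method, *Ann. Probab.* 20 (1992).
- **[CFJ]** T. Cai, J. Fan and T. Jiang, Distributions of angles in random packing on spheres, *J. Mach. Learn. Res.* 14 (2013).
- **[E]** B. Efron, Correlation and large-scale simultaneous significance testing, *J. Amer. Statist. Assoc.* 102 (2007).
- **[FHG]** J. Fan, X. Han and W. Gu, Estimating false discovery proportion under arbitrary covariance dependence, *J. Amer. Statist. Assoc.* 107 (2012).
- **[FJ]** J. Fan and T. Jiang, Largest entries of sample correlation matrices from equi-correlated normal populations, *Ann. Probab.* 47 (2019).
- **[HJ]** R. Horn and C. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013, Chapter 7.
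- **[HJPQ]** J. Heiny, T. Jiang, T. Pham and Y. Qi, Maximum of sparsely equicorrelated Gaussian fields and applications, arXiv:2603.05306.
- **[HR1]** A. Hero and B. Rajaratnam, Large-scale correlation screening, *J. Amer. Statist. Assoc.* 106 (2011).
- **[HR2]** A. Hero and B. Rajaratnam, Hub discovery in partial correlation graphs, *IEEE Trans. Inform. Theory* 58 (2012).
- **[JP]** T. Jiang and T. Pham, Asymptotic distributions of largest Pearson correlation coefficients under dependent structures, arXiv:2304.13102.
- **[MM]** J. W. Moon and L. Moser, On a problem of Turán, *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 7 (1962).
- **[NRR]** E. Neo, P. Radchenko and B. Rajaratnam, Large scale partial correlation screening with uncertainty quantification, arXiv:2509.17128.
- **[Pe]** M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.
- **[Pi]** G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Probability and Analysis*, Lecture Notes in Math. 1206, Springer, 1986.
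- **[WRH]** Y. Wei, B. Rajaratnam and A. O. Hero, A unified framework for correlation mining in ultra-high dimension, arXiv:2101.04715; *IEEE Trans. Inform. Theory* 69 (2023).
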